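\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ii}{\mathrm i}
\newcommand{\jD}{\langle D\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

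\begin{document}

\title[A sharp stability condition in elastodynamics]{A sharp stability condition for the free boundary problem in incompressible elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free boundary problem in 3-D incompressible elastodynamics is locally well-posed in the sense of Hadamard in $H^s$, $s>5/2$, under a stability condition involving the Lie brackets of the columns of the deformation tensor. This condition allows the Taylor sign condition and the non-collinearity condition to fail at the same point. It is sharp up to the case of equality: if the opposite strict inequality holds somewhere, then generic nearby data have no $H^s$ solution. This improves the theorem of Li, Wang and Zhang on the mixed stability condition.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
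We study an incompressible neo-Hookean elastic medium lying between a flat bottom and a free surface. With $\T=\R/2\pi\mathbb Z$ and $x=(x',x_3)\in\DD=\T^2\times\R$, set
\[
\Omega_f=\{-1<x_3<f(t,x')\},\qquad \Gamma_f=\{x_3=f(t,x')\},\qquad \Gamma^-=\{x_3=-1\}.
\]
The velocity $u$, the pressure $p$ and the columns $F_k=(F_{1k},F_{2k},F_{3k})$, $k=1,2,3$, of the deformation tensor satisfy
\begin{equation}\label{eq}
D_tu+\na p=\sum_kF_k\cdot\na F_k,\qquad D_tF_k=F_k\cdot\na u,\qquad \dv u=\dv F_k=0\qquad\text{in }\Omega_f,
\end{equation}
where $D_t=\pa_t+u\cdot\na$. With $N=(-\na'f,1)$, the boundary conditions are
\begin{equation}\label{bc}
\pa_tf=u\cdot N,\quad F_k\cdot N=0,\quad p=0\quad\text{on }\Gamma_f,\qquad u_3=F_{3k}=0\quad\text{on }\Gamma^-.
\end{equation}
At each time the pressure is determined by
\begin{equation}\label{press}
\Delta p=\sum_k\tr(\na F_k)^2-\tr(\na u)^2,\qquad p|_{\Gamma_f}=0,\qquad \pa_3p|_{\Gamma^-}=0.
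\end{equation}

Let $s>5/2$. A \emph{state} is a triple $Z=(f,u,F)$ with $1+f>0$ and
\[
\|Z\|_s:=|f|_{H^s(\T^2)}+\|(u,F)\|_{H^s(\Omega_f)}<\infty,
\]
such that $u,F_k$ are divergence free and tangent to $\Gamma^-$, and the $F_k$ are tangent to $\Gamma_f$. States converge if the surfaces converge in $H^s(\T^2)$ and the fields have extensions converging in $H^s(\DD)$. An \emph{$H^s$ solution} on $[0,T]$ is a solution of \eqref{eq}--\eqref{bc} such that $f,u,F$ are $C^1$ up to the boundary and $\|Z(t)\|_s$ is bounded. Our aim is to decide which initial states give rise to such a solution.

\subsection{Backgrounds}
For the Euler equations ($F=0$), the free boundary problem is well-posed under the Taylor sign condition $-\pa_np>0$; see \cite{Wu,CL,Lin} and, for every $s>5/2$, \cite{ABZ,WZZZ,IPTT1}. One nonzero column gives ideal magnetohydrodynamics. For that system, Hadamard well-posedness at the same regularity was proved on bounded domains, under the Taylor sign condition, by Ifrim, Pineau, Tataru and Taylor \cite{IPTT2} and by Hao and Yang \cite{HY}. The ill-posedness results \cite{Eb,HL,Hao1,Hao2} concern particular rotating flows. It is noted in \cite{IPTT1} that the necessity of the sign condition had not been proved in general, even when $F=0$.

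In elastodynamics there is a second stabilizing mechanism, the non-collinearity of the columns on the free surface. Trakhinin \cite{Tra} solved the compressible problem under either of the two conditions. He also showed that the problem with frozen coefficients is ill-posed when both fail. In the incompressible case, Hao and Wang \cite{HW} obtained a priori estimates under the Taylor sign condition, and Li, Wang and Zhang \cite{LWZ1} proved well-posedness under non-collinearity. Gu and Wang \cite{GW} allowed different conditions on different boundary components. See also \cite{Zh} for the incompressible limit and \cite{GL,Xu} for surface tension.

The most general result known to us is that of Li, Wang and Zhang \cite{LWZ2}. It gives existence and uniqueness for integers $s\ge4$ under the \emph{mixed stability condition}: at each point of the surface, the Taylor sign condition or the non-collinearity condition holds. In view of \cite{Tra}, one might expect this to be optimal. We show that it is not, because a third mechanism is lost when the coefficients are frozen.

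\subsection{Main results}
Write $\ul v(x')=v(x',f(x'))$. We identify vector fields on $\T^2$ with first order operators and define
\begin{gather*}
X_k=\ul{F_{1k}}\,\pa_1+\ul{F_{2k}}\,\pa_2,\qquad a=-\ul{\pa_3p},\qquad
\lambda(x',\xi)=\sqrt{(1+|\na'f|^2)|\xi|^2-(\na'f\cdot\xi)^2},\\
b(x',\xi)=\Big(\sum_{1\le j<k\le3}\big([X_j,X_k]\cdot\xi\big)^2\Big)^{1/2},\qquad
\Sigma=\big\{(x',\xi):|\xi|=1,\ X_k\cdot\xi=0\text{ for }k=1,2,3\big\}.
\end{gather*}
The projection of $\Sigma$ is the set where non-collinearity fails. Our stability condition is
\begin{equation}\label{stab}
a\lambda+b>0\quad\text{on }\Sigma.
\end{equation}
In geometric terms, it says that
\[
-\pa_np+\Big(\sum_{j<k}([F_j,F_k]\cdot\tau)^2\Big)^{1/2}>0
\]
for every unit tangent vector $\tau$ of $\Gamma_f$ orthogonal to all the columns. By compactness, \eqref{stab} is equivalent to the positivity of
\[
\kappa(Z)=\min_{x'\in\T^2,\ |\xi|=1}\ \max\Big\{\sum_{k=1}^3(X_k\cdot\xi)^2,\ a\lambda+b\Big\}.
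\]

\begin{theorem}\label{thm1}
Let $s>5/2$ be real and let $K_0,c_0>0$. There is $T=T(s,K_0,c_0)>0$ such that every state $Z_0$ with
\begin{equation}\label{data}
\|Z_0\|_s\le K_0,\qquad 1+f_0\ge2c_0,\qquad \kappa(Z_0)\ge2c_0
\end{equation}
is the initial value of a unique $H^s$ solution $Z$ on $[0,T]$. Moreover:
\begin{itemize}
\item[1.] $\|Z(t)\|_s\le C(s,K_0,c_0)$, $1+f\ge c_0$ and $\kappa(Z(t))\ge c_0$;
\item[2.] $Z$ is continuous in time with values in the space of states;
\item[3.] the map $Z_0\mapsto Z$ is continuous in the $H^s$ topology, uniformly on $[0,T]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $s>5/2$, and let $(f_0,u_0,F_0)$ be a state with $a\lambda+b<0$ at some point of $\Sigma$. Let $\cV$ be the Hilbert space of divergence free fields in $H^s(\Omega_{f_0})$ tangent to $\Gamma^-$. Then $u_0$ has a neighborhood in $\cV$ in which, for all $v$ outside a meagre set, the data $(f_0,v,F_0)$ have no $H^s$ solution on any interval $[0,T]$, $T>0$.
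\end{theorem}

The mixed stability condition says that $a>0$ on $\Sigma$, so Theorem \ref{thm1} contains the main theorem of \cite{LWZ2}. The regularity $X_kf\in H^{s-1/2}$ stated there is automatic, since $X_kf=\ul{F_{3k}}$. With at most one nonzero column we have $b=0$. Theorem \ref{thm2} then gives the necessity of $a\ge0$ for the Euler equations and for magnetohydrodynamics, in the present geometry. We do not treat the borderline case $\min_\Sigma(a\lambda+b)=0$, nor surfaces which are not graphs.

\smallskip\noindent\textbf{Example.} Take $f_0=0$, $F_1=e_1$, $F_2=\sin x_1\,e_2$, $F_3=0$ and
\[
u_0=A(\cos x_1\sin x_2,\,-\sin x_1\cos x_2,\,0).
\]
Then
\[
p=\frac{A^2}{4}(\cos2x_1+\cos2x_2)\Big(\frac{\cosh(2x_3+2)}{\cosh2}-1\Big),\qquad \Sigma=\{\sin x_1=0,\ \xi=\pm e_2\}.
\]
On $\Sigma$ we have $\lambda=b=1$ and $a=-A^2\tanh(2)\cos^2x_2\le0$. Thus the Taylor sign condition fails at every point where the columns are collinear. Nevertheless Theorem \ref{thm1} applies if $A^2<\coth2$, while Theorem \ref{thm2} applies if $A^2>\coth2$.

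Now let $0<A^2<\coth2$, and replace $F_3$ by a small nonzero multiple of
\[
\big(0,\ (1+2x_3)\sin x_2,\ -x_3(1+x_3)\cos x_2\big).
\]
The map $(\det(X_1,X_2),\det(X_1,X_3))$ then has a nondegenerate zero at $x'=0$, where $a<0$. Such a zero persists under perturbation. Hence there is an open set of states which satisfy \eqref{stab} and violate the mixed condition.

\smallskip
We start from the interface equation found in \cite{LWZ2}, whose principal part is $D_t^2-\sum X_k^2+a\cN$, with $\cN$ the Dirichlet--Neumann operator. Near $\Sigma$, the operator $-\sum X_k^2$ behaves like a harmonic oscillator with ground state energy $b$. This energy is of first order in $\xi$, like the symbol $a\lambda$ of $a\cN$, and can therefore compensate a negative $a$. In linear theory, this mechanism underlies Melin's inequality \cite{Mel} and the Ivrii--Petkov--H\"ormander condition \cite{IP,Hor}. We prove the version needed here for rough coefficients. Theorem \ref{thm2} is in the spirit of M\'etivier's non-existence results \cite{Met}, and the proof of continuous dependence adapts Kato's method \cite{Ka}.

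Section 2 collects the analytic tools, and Section 3 treats the equation of the interface. In Section 4 we solve a regularized system, obtained by adding two small columns to $F$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 5 and 6. The lemmas of Section 2 are proved in the appendix.

\section{Flattening coordinate and Dirichlet--Neumann operator}

Fix $\delta\in(0,1/4]$ with $s-4\delta>5/2$, and put $s'=s-\delta$. We write $|\cdot|_r$ for the norm of $H^r(\T^2)$ and $\langle\cdot,\cdot\rangle$ for the product of $L^2(\T^2)$. For fields, $\|\cdot\|_r$ is the norm of $H^r(\Omega_f)$, defined as the quotient norm from $H^r(\DD)$. The indices $i,j$ of horizontal derivatives run over $1,2$. Let $D=-\ii\na'$ and $J_\nu=\eta(\nu|D|)$, where $\eta\in C_c^\infty(\R)$ is real and equals $1$ near $0$.

We use the following standard facts about products and paradifferential operators $T_\beta$; see \cite[Section 2]{ABZ}.
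\begin{itemize}
\item[(P1)] In dimension $d$, multiplication maps $H^{r_1}\times H^{r_2}$ to $H^r$ if $r_1+r_2>0$, $r\le\min(r_1,r_2)$ and $r<r_1+r_2-d/2$. The map $(g,v)\mapsto(g-T_g)v$ does so without the restriction $r\le r_2$.
\item[(P2)] If $\beta$ has order $k$ in $\xi$ and is bounded in $x$, together with its $\xi$-derivatives, then $T_\beta$ has order $k$. For symbols of class $C^\alpha$ in $x$, $0<\alpha\le1$, products and adjoints are given by the products and conjugates of the symbols, up to errors of order lower by $\alpha$.
\end{itemize}
Splitting $Y=T_Y+(Y-T_Y)$ gives the following consequence.
\begin{itemize}
\item[(P3)] If $Y\in H^{s-1/2}(\T^2)$, $\vartheta\in S^\sigma$ and $0\le\sigma\le r\le s-1/2$, then $[\vartheta(D),Y\cdot\na']$ maps $H^r$ to $H^{r-\sigma}$, with norm at most $C|Y|_{s-1/2}$. In particular $[J_\nu,Y\cdot\na']$ is uniformly bounded on $H^r$ and tends strongly to $0$. The same holds on $\DD$ for $Y\in H^s(\DD)$ and $r\le s$.
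\end{itemize}
Everything in this section also holds with $s'$ in place of $s$.

\begin{lemma}\label{lem:comp}
Let $\rho>5/2$, and let $\Phi$ be a diffeomorphism of $\DD$ with $\|\Phi-\mathrm{id}\|_{H^\rho}\le K$ and $\det\na\Phi\ge1/K$. Then composition with $\Phi^{\pm1}$ is bounded by $C(K)$ on $H^r(\DD)$ for $0\le r\le\rho$, and $\|\Phi^{-1}-\mathrm{id}\|_{H^\rho}\le C(K)$. If a sequence of such maps converges uniformly, the composition operators converge strongly on $H^r$ for $r<\rho$.
\end{lemma}

Let $\rho>2$, and consider the surfaces with $|f|_\rho\le K$ and $1+f\ge c$. Set
\[
\Phi_f(y)=y+\chi(y_3)\,\big(\eta(\delta_1y_3\jD)f\big)(y')\,e_3 .
\]
Here $\chi\in C_c^\infty(\R)$ satisfies $\chi(-1)=0$, $\chi(0)=1$ and $-\epsilon\le\chi'\le1+\epsilon$, with $\epsilon$ so small that $1+\chi'f$ has a positive lower bound. The Jacobian of $\Phi_f$ is $1+\chi'f+O(\delta_1K)$. So for small $\delta_1$, $\Phi_f$ is a diffeomorphism of $\DD$ mapping $S=\T^2\times(-1,0)$ onto $\Omega_f$. The map $f\mapsto\Phi_f-\mathrm{id}$ is linear and bounded from $H^r(\T^2)$ to $H^{r+1/2}(\DD)$. For a bounded family of surfaces we always use the same $\chi$ and $\delta_1$.

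We write $\wt v=v\circ\Phi_f$ and
\[
\wt Z=(f,\wt u,\wt F)\in\HH^s:=H^s(\T^2)\times H^s(S).
\]
Fix a Sobolev extension operator $\cE$ from $S$ to $\DD$, and put $\cE_fv=(\cE\wt v)\circ\Phi_f^{-1}$. By Lemma \ref{lem:comp}, states converge exactly when the $\wt Z$ converge in $\HH^s$. Also, $|\ul v|_{r-1/2}\le C\|v\|_r$ for $1/2<r\le\rho+1/2$.

Let $\cH g=\cH_fg$ be the harmonic function in $\Omega_f$ which equals $g$ on $\Gamma_f$ and $0$ on $\Gamma^-$. The Dirichlet--Neumann operator is $\cN g=N\cdot\ul{\na\cH g}$.

\begin{lemma}\label{lem:ell}
Let $\rho>2$, $|f|_\rho\le K$ and $1+f\ge c$. The following hold with $C=C(K,c)$.
\begin{itemize}
\item[1.] Let $2\le r\le\rho+\frac12$. The solution of $\Delta v=g$, $\ul v=g_1$, with either $v=0$ or $\pa_3v=g_2$ on $\Gamma^-$, satisfies
\[
\|v\|_r\le C\big(\|g\|_{r-2}+|g_1|_{r-1/2}+|g_2|_{r-3/2}\big).
\]
When $g_2=0$, $\wt v\in H^r(S)$ is a locally Lipschitz function of $f\in H^\rho$, $\wt g$ and $g_1$. Also, $\|\cH g\|_r\le C|g|_{r-1/2}$ for $1\le r\le\rho+\frac12$.
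\item[2.] A vector field $v\in H^r(\Omega_f)$ with $v_3=0$ on $\Gamma^-$ satisfies
\[
\|v\|_r\le C\big(\|\dv v\|_{r-1}+\|\curl v\|_{r-1}+B(v)+\|v\|_0\big),
\]
where $B(v)=|N\cdot\ul v|_{r-1/2}$ if $1\le r\le\rho-\frac12$, and $B(v)=\sum_i|N\cdot\pa_i\ul v|_{r-3/2}$ if $r=\rho+\frac12$.
\end{itemize}
\end{lemma}

In particular, $\wt p\in H^{r+1/2}(S)$ and $a\in H^{r-1}$ are locally Lipschitz functions of $\wt Z\in\HH^r$, for $r=s$ and $r=s'$. Hence $\kappa$ is locally Lipschitz on $\HH^{s'}$.

We shall replace $a\cN$ by a symmetric operator. Expand
\[
\beta(x',\xi):=a(x')\lambda(x',\xi/|\xi|)=\sum_{n\in\mathbb Z}\beta_n(x')e^{\ii n\arg\xi}.
\]
The norms $|\beta_n|_{s-1}$ decay faster than any power of $n$. Let $\mathsf e_n(\xi)$ be $e^{\ii n\arg\xi}$, smoothly cut off in $|\xi|<1$, and set
\[
\cA_0=\sum_n\beta_n\mathsf e_n(D),\qquad \cA=\tfrac12(\cA_0+\cA_0^*).
\]
In all estimates of these series, the seminorms of $\mathsf e_n$ cost only powers of $n$.

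\begin{lemma}\label{lem:DN}
Let $f\in H^s$ with $1+f\ge c$, let $a\in H^{s-1}$ be real, and let $0\le\sigma\le s-3/2$. Then
\[
|(a\cN-T_{a\lambda})g|_\sigma\le C|g|_{\sigma+1/2},\qquad |(\cA-T_\beta)g|_{1/2}\le C|g|_0,
\]
with $C=C(|f|_s,|a|_{s-1},c)$.
\end{lemma}

\section{Evolution equation for the free interface}

From now on we allow $m=3$ or $m=5$ columns in \eqref{eq}--\eqref{press}. The quantities $b$, $\Sigma$ and $\kappa$ are always formed with $X_1,X_2,X_3$ and the full pressure. In this section $Z$ is an $H^s$ solution with $\|Z\|_s\le K$ and $1+f\ge c$, and $C=C(K,c)$. No stability condition is assumed.

Let $V=(\ul{u_1},\ul{u_2})$, and write $D_t=\pa_t+V\cdot\na'$ on $\T^2$. By \eqref{bc}, taking traces turns $D_t$ into $D_t$ and $F_k\cdot\na$ into $X_k$. Hence
\begin{equation}\label{traces}
D_t\ul u=\sum_kX_k\ul{F_k}-\ul{\na p},\qquad D_t\ul{F_k}=X_k\ul u,\qquad [D_t,X_k]=0.
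\end{equation}
Differentiating $D_tf=\ul{u_3}$ and $X_kf=\ul{F_{3k}}$ gives
\begin{equation}\label{kin}
D_t\pa_if=N\cdot\pa_i\ul u,\qquad X_k\pa_if=N\cdot\pa_i\ul{F_k}.
\end{equation}
These functions are bounded in the algebra $H^{s-3/2}(\T^2)$.

\begin{lemma}\label{lem:time}
We have $\|\wt Z(t)-\wt Z(t')\|_{\HH^{s'}}\le C|t-t'|^\delta$. The functions $a$, $\na'f$, $\na'V$, $\na'X_k$ are bounded in $C^\delta([0,T]\times\T^2)$, and $D_ta$, $D_t\na'f$ are bounded in $L^\infty$.
\end{lemma}

\begin{proof}
The equations bound $\pa_t\wt Z$ in $\HH^{s-1}$. Interpolation and Sobolev embedding give the H\"older bounds, and \eqref{kin} bounds $D_t\na'f$.

Subtracting the flattened equations \eqref{press} at two times shows that $\wt p$ is Lipschitz in $t$ with values in $H^2(S)$. Indeed, the coefficient matrix is Lipschitz in $H^1(S)$, and $\na\wt p$ is a multiplier on $H^1(S)$. So $D_tp\in H^2$. It vanishes on $\Gamma_f$ and satisfies
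\[
\Delta D_tp=D_t\Delta p+\Delta u\cdot\na p+2\na u:\na^2p,\qquad \pa_3D_tp|_{\Gamma^-}=\pa_3u\cdot\na p .
\]
By \eqref{eq}, $D_t\na u$ and $D_t\na F_k$ are bounded in $H^{s-2}$. By (P1), so is $\Delta D_tp$. Lemma \ref{lem:ell} gives $\|D_tp\|_s\le C$. Therefore $D_ta=-\ul{\pa_3D_tp}+\ul{\pa_3u\cdot\na p}$ is bounded.
\end{proof}

The identity in the next lemma is due to Li, Wang and Zhang \cite[Section 3]{LWZ2}. We rederive it and estimate it for $s>5/2$. Put
\[
\cL=D_t^2-\sum_kX_k^2+T_{a\lambda}.
\]

\begin{lemma}\label{lem:evo}
Let $q_i=\pa_ip+\pa_3p\,\cH(\pa_if)$. Then $\cL\pa_if=R_i$, where
\begin{equation}\label{Ri}
R_i=(T_{a\lambda}-a\cN)\pa_if-N\cdot\ul{\na q_i}-2\sum_j\pa_iV^jD_t\pa_jf+2\sum_{j,k}\pa_iX_k^j\,X_k\pa_jf,
\end{equation}
and $|R_i|_{s-3/2}\le C$.
\end{lemma}

\begin{proof}
Apply $D_t$ and $X_k$ to \eqref{kin} and use \eqref{traces}:
\[
\Big(D_t^2-\sum_kX_k^2\Big)\pa_if=-N\cdot\pa_i\ul{\na p}-2\sum_j\pa_iV^jD_t\pa_jf+2\sum_{j,k}\pa_iX_k^j\,X_k\pa_jf .
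\]
With $\psi=\cH(\pa_if)$ we have $\ul{\na q_i}=\pa_i\ul{\na p}-a\ul{\na\psi}$. This proves \eqref{Ri}.

Next, $q_i=0$ on $\Gamma_f$, $\pa_3q_i=0$ on $\Gamma^-$, and
\[
\Delta q_i=\pa_i\Delta p+\psi\,\pa_3\Delta p+2\na\psi\cdot\na\pa_3p .
\]
Here $\Delta p\in H^{s-1}$ and $\na\psi,\na^2p\in H^{s-3/2}$. Since $s>5/2$, (P1) gives $\|\Delta q_i\|_{s-2}\le C$, and so $\|q_i\|_s\le C$. Lemma \ref{lem:DN} and \eqref{kin} bound the other terms.
\end{proof}

We shall work with the following first order system for $U=(W_0,\dots,W_m,z)$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
D_tW_0&=\sum_{k=1}^mX_kW_k-\jD^{1/2}\cA z+G_0,\\
D_tW_k&=X_kW_0+G_k,\qquad 1\le k\le m,\\
D_tz&=\jD^{1/2}W_0+G_{m+1}.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lem:sys}
Let $1/2\le\sigma\le s-3/2$ and $\cL h=R\in L^\infty_tH^\sigma$. Suppose that
\begin{equation}\label{U}
U=\big(\jD^\sigma D_th,\ (\jD^\sigma X_kh)_k,\ \jD^{\sigma+1/2}h\big)\in L^\infty_tL^2 .
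\end{equation}
Then $U$ solves \eqref{sys} with $|G|_0\le C(|U|_0+|R|_\sigma)$.
\end{lemma}

\begin{proof}
Apply $\jD^\sigma$ to $\cL h=R$ and to $D_tX_kh=X_kD_th$, and apply $\jD^{\sigma+1/2}$ to $D_th$. The commutators with $D_t$ and $X_k$ are controlled by (P3). Since $a\lambda$ is $C^{1/2}$ in $x'$, (P2) and Lemma \ref{lem:DN} show that
\[
\jD^\sigma T_{a\lambda}-\jD^{1/2}\cA\jD^{\sigma+1/2}
\]
maps $H^{\sigma+1/2}$ to $L^2$.
\end{proof}

In the interior we repeatedly meet systems of the form
\begin{equation}\label{int}
D_td_0=\sum_kF_k\cdot\na d_k+g_0,\qquad D_td_k=F_k\cdot\na d_0+g_k .
\end{equation}
Integration by parts produces no boundary terms, by \eqref{bc}. So for $d\in L^\infty_tH^1$,
\begin{equation}\label{intest}
\frac{d}{dt}\|d\|_{0}^2\le C\big(\|d\|_0^2+\|g\|_0^2\big).
\end{equation}
The vorticities $\omega=(\curl u,\curl F_1,\dots,\curl F_m)$ satisfy \eqref{int} with $g=Q(\na u,\na F)$, where $Q$ is quadratic with constant coefficients.

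Let $\bar\omega$ solve the same linear symmetric hyperbolic system on $\DD$, with coefficients $\cE_f(u,F)$, source $\cE_fQ$ and initial value $\cE_{f_0}\omega(0)$. By the standard theory,
\begin{equation}\label{vort}
\bar\omega\in C([0,T];H^{s-1}(\DD)),\qquad \|\bar\omega(t)\|_{H^{s-1}}\le\|\bar\omega(0)\|_{H^{s-1}}+Ct\quad(t\le1).
\end{equation}
By \eqref{intest}, $\bar\omega=\omega$ in $\Omega_f$.

\section{$\e$-regularized system}

We regularize by adding two small columns $F_4,F_5$ which are non-collinear on the surface. The new system has the same form as the old one, so the estimates of Section 3 apply to it. This section proves the following.

\begin{proposition}\label{prop:app}
There are $K,T>0$, depending only on $s,K_0,c_0$, with the following property. If $Z_0$ satisfies \eqref{data}, then for small $\e>0$ there are $H^s$ solutions $Z^\e$ on $[0,T]$ with five columns such that
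\[
\|Z^\e\|_s\le K,\qquad 1+f^\e\ge c_0,\qquad \kappa(Z^\e)\ge c_0 .
\]
Moreover $\wt Z^\e(0)\to\wt Z_0$ in $\HH^{s'}$, where $Z_0$ is completed by $F_4=F_5=0$.
\end{proposition}

\subsection{Coercivity under the stability condition}
The next inequality is of Melin type. It matters that its constants involve only the lower norm $\|Z\|_{s'}$.

\begin{lemma}\label{lem:melin}
Let $\|Z\|_{s'}\le K'$, $1+f\ge c$ and $\kappa(Z)\ge c$. There are $\theta\in(0,1)$ and $C'$, depending only on $K'$ and $c$, such that for $w\in C^\infty(\T^2)$ and $z=\jD^{1/2}w$,
\[
(1-\theta)\sum_{k=1}^3|X_kw|_0^2+\langle\cA z,z\rangle\ge\theta|z|_0^2-C'|w|_0^2 .
\]
\end{lemma}

\begin{proof}
Sums over $k$ run from $1$ to $3$ in this proof.

\emph{Localization.} Let $\varrho>0$ be small. Take smooth real functions $\chi_l(x')$ with $\sum\chi_l^2=1$, supported in discs of radius $\varrho$. Take real $\vartheta_n\in S^0$ with $\sum\vartheta_n^2=1$ which, for $|\xi|\ge1$, are homogeneous and supported in sectors of aperture $\varrho$. For $\ell=(l,n)$, let $x_\ell$ be the center of the disc and $\xi_\ell$ a unit vector in the sector. Put
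\[
P_\ell=\vartheta_n(D)\chi_l,\qquad w_\ell=P_\ell w,\qquad z_\ell=\jD^{1/2}w_\ell .
\]
Call a term \emph{negligible} if, for each $\epsilon>0$, it is bounded by
\[
\epsilon\Big(|z|_0^2+\sum_k|X_kw|_0^2\Big)+C_{\epsilon,\varrho}|w|_0^2 .
\]
We have $\sum P_\ell^*P_\ell=1$. The commutators $[P_\ell,X_k]$ and $[P_\ell,\jD^{1/2}]$ are bounded on $L^2$. By Lemma \ref{lem:DN} and (P2), $[P_\ell,\cA]$ maps $L^2$ to $H^{1/2}$. So each of $|X_kw|_0^2$, $|z|_0^2$ and $\langle\cA z,z\rangle$ equals, up to a negligible term, the sum over $\ell$ of the same quantity formed with $w_\ell$.

Let $v=z_\ell$ or $v=\jD w_\ell$. The nonzero frequencies of $v$ lie in the sector, and its $L^2$ norm outside the doubled disc is at most $C_\varrho|w|_0$. Hence, if $g\in C^\delta$ and $\vartheta\in S^0$ has homogeneous principal part $\vartheta^0$,
\begin{equation}\label{freeze}
|g\,\vartheta(D)v-g(x_\ell)\vartheta^0(\xi_\ell)v|_0\le C\varrho^\delta|v|_0+C_\varrho|w|_0,
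\end{equation}
with $C$ independent of $\varrho$. In particular, up to a negligible term,
\begin{equation}\label{Aloc}
\langle\cA z_\ell,z_\ell\rangle\ge\big(\beta(x_\ell,\xi_\ell)-C\varrho^\delta\big)|z_\ell|_0^2 .
\end{equation}
Since $\kappa\ge c$, one of the following two cases occurs at $(x_\ell,\xi_\ell)$.

\emph{Case 1: $\sum_k(X_k\cdot\xi_\ell)^2\ge c$.} For small $\varrho$, \eqref{freeze} gives
\[
\sum_k|X_kw_\ell|_0^2\ge\frac c4|w_\ell|_1^2-C_\varrho|w|_0^2 .
\]
By interpolation, this is at least $L|z_\ell|_0^2-C_{\varrho,L}|w|_0^2$ for any prescribed $L$.

\emph{Case 2: $\beta+b\ge c$.} Rotating $(X_1,X_2,X_3)$ by a constant matrix of $SO(3)$ preserves $\sum|X_kw_\ell|_0^2$. It rotates the vector $([X_2,X_3]\cdot\xi,[X_3,X_1]\cdot\xi,[X_1,X_2]\cdot\xi)$ in the same way. So we may assume that $Y=[X_1,X_2]$ satisfies $Y(x_\ell)\cdot\xi_\ell=b(x_\ell,\xi_\ell)$. Since $X_k^*=-X_k-\dv X_k$, we have, up to negligible terms,
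\[
|X_1w_\ell|_0^2+|X_2w_\ell|_0^2\ge\big|\langle X_1w_\ell,X_2w_\ell\rangle-\langle X_2w_\ell,X_1w_\ell\rangle\big|=|\langle Yw_\ell,w_\ell\rangle| .
\]
Write
\[
\langle Yw_\ell,w_\ell\rangle=\sum_j\big\langle\pa_j\jD^{-1}z_\ell,\ \jD^{1/2}(Y^jw_\ell)\big\rangle .
\]
As $Y^j\in H^{s'-3/2}$ and $s'-3/2>1+\delta$, (P1) and (P2) show that $[\jD^{1/2},Y^j]$ maps $H^{1/2-\delta}$ to $L^2$. Its contribution is negligible. Then \eqref{freeze} gives, up to a negligible term,
\[
\sum_k|X_kw_\ell|_0^2\ge\big(b(x_\ell,\xi_\ell)-C\varrho^\delta\big)|z_\ell|_0^2 .
\]

Choose $\theta\le\min(c,1)/4$ and $\varrho$ so that $2\theta\sup b+C\varrho^\delta\le c/2$. By \eqref{Aloc}, in both cases and up to a negligible term,
\[
(1-2\theta)\sum_k|X_kw_\ell|_0^2+\langle\cA z_\ell,z_\ell\rangle\ge\frac c2|z_\ell|_0^2 .
\]
Sum over $\ell$, and bound the total negligible term with $\epsilon=\theta$.
\end{proof}

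\subsection{$\e$-independent energy estimate}
Let $Z$ be an $H^s$ solution with $\|Z\|_s\le K$, $\|Z\|_{s'}\le K'$, $1+f\ge c$ and $\kappa\ge c$. Constants $C'$ depend on $(K',c)$, and constants $C$ on $(K,K',c)$. For $U=(W,z)$ and $w=\jD^{-1/2}z$, put
\[
\mathfrak e(U)=|w|_0+\sum_{k=1}^3|W_k-X_kw|_0 .
\]

\begin{lemma}\label{lem:lin}
If $U\in L^\infty_tL^2$ solves \eqref{sys} with $G\in L^2_tL^2$, then
\begin{equation}\label{lin1}
|U(t)|_0^2\le C'\big(|U(0)|_0^2+\mathfrak e(U(t))^2\big)+C\int_0^t\big(|U|_0^2+|G|_0^2\big).
\end{equation}
In the situation of Lemma \ref{lem:sys},
\begin{equation}\label{lin2}
|U(t)|_0^2\le C'|U(0)|_0^2+C\int_0^t\big(|U|_0^2+|R|_\sigma^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By (P2), (P3) and Lemma \ref{lem:DN}, the operators $[J_\nu,V\cdot\na']$, $[J_\nu,X_k]$ and $\jD^{1/2}[J_\nu,\cA]$ are uniformly bounded on $L^2$. They tend to $0$ on smooth functions, hence strongly. Therefore
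\begin{equation}\label{moll}
J_\nu U\text{ solves \eqref{sys} with sources }G^\nu\to G\text{ in }L^2_tL^2 .
\end{equation}
Define
\[
E(U)=\sum_{k=0}^m|W_k|_0^2+\langle\cA z,z\rangle .
\]
By Lemma \ref{lem:time} and (P3), the operator
\[
[D_t,\cA_0]=\sum_n\big((D_t\beta_n)\mathsf e_n(D)+\beta_n[V\cdot\na',\mathsf e_n(D)]\big)
\]
is bounded on $L^2$. So for $U$ smooth in $x'$,
\[
\frac d{dt}\langle\cA z,z\rangle=2\operatorname{Re}\langle\cA z,D_tz\rangle+O(|z|_0^2).
\]
In $dE/dt$, the two terms $\pm2\operatorname{Re}\langle\cA z,\jD^{1/2}W_0\rangle$ cancel. The terms containing $X_k$ cancel up to multiples of $\dv X_k$. Applying this to $J_\nu U$ and letting $\nu\to0$ gives
\[
E(U(t))\le C'|U(0)|_0^2+C\int_0^t\big(|U|_0^2+|G|_0^2\big).
\]

If $\mathfrak e(U(t))<\infty$, then $X_kJ_\nu w\to X_kw$ in $L^2$ for $k\le3$, so Lemma \ref{lem:melin} applies to $w$. Since
\[
(1-\theta)|X_kw|_0^2\le(1-\theta/2)|W_k|_0^2+C'\mathfrak e^2,
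\]
it yields $E\ge\frac\theta2|U|_0^2-C'\mathfrak e^2$. This proves \eqref{lin1}.

For \eqref{U} we have $W_k-X_kw=[\jD^\sigma,X_k]h$. So $\mathfrak e\le C'|h|_\sigma$, by (P3) at the level $s'$. Also $|\pa_th|_{\sigma-1/2}\le C|U|_0$, whence $\frac d{dt}|h|_\sigma^2\le C|U|_0^2$. This gives \eqref{lin2}.
\end{proof}

\begin{proposition}\label{prop:apriori}
Given $K_1,c_0>0$, there are $K\ge K_1+1$ and $T\in(0,1]$ with the following property. Let $Z$ be an $H^s$ solution on $[0,T_1]\subset[0,T]$ with $\|Z(t)\|_s\le2K$, $\|Z(0)\|_s\le K_1$, $1+f(0)\ge\frac32c_0$ and $\kappa(Z(0))\ge\frac32c_0$. Then $\|Z(t)\|_s\le K$, $1+f\ge c_0$ and $\kappa\ge c_0$ on $[0,T_1]$.
\end{proposition}

\begin{proof}
Let $C_1$ denote constants depending only on $K_1,c_0$. Since $|\pa_tf|\le C(K)$, we have $1+f\ge c_0$ if $T$ is small in terms of $K$. By Lemma \ref{lem:time}, after reducing $T$ we also have $\|Z(t)\|_{s'}\le C_1$ and $\kappa\ge c_0$.

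Apply \eqref{lin2} to $h=\pa_if$ with $\sigma=s-3/2$. By Lemma \ref{lem:evo} and \eqref{kin},
\[
|\pa_if|_{s-1}^2+|N\cdot\pa_i\ul u|_{s-3/2}^2+\sum_k|N\cdot\pa_i\ul{F_k}|_{s-3/2}^2\le C_1+C(K)t .
\]
By \eqref{vort}, $\|\omega\|_{s-1}\le C_1+C(K)t$. Now use Lemma \ref{lem:ell}(2) with $\rho=s-1/2\le s'$, so that its constant is of type $C_1$. We obtain
\[
\|Z(t)\|_s\le C_1+C(K)t^{1/2}.
\]
Choose $K=C_1+K_1+1$, and then $T$ small.
\end{proof}

\subsection{Construction of the approximate solutions}
Existence under non-collinearity goes back to \cite{LWZ1}. We need it for five columns and all $s>5/2$, so we give a proof.

\begin{lemma}\label{lem:nc}
Let $K\ge1$, and let $Z_0$ be a state with $\|Z_0\|_s\le K$, $1+f_0\ge c$ and
\[
\sum_{k=1}^m(X_k\cdot\xi)^2\ge\Lambda|\xi|^2,\qquad\Lambda>0 .
\]
Then there is an $H^s$ solution on $[0,\tau]$, $\tau=\tau(K,c,\Lambda)>0$, with $\|Z(t)\|_s\le2K$.
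\end{lemma}

\begin{proof}
Extend $(u_0,F_0)$ to $\DD$ without increasing the norm. Let $\phi_0=x_3-\chi_0(x_3)f_0(x')$, where $\chi_0\in C_c^\infty$ equals $1$ on the range of $f_0$ and $|\chi_0'f_0|\le1/2$. Let $\mathcal K$ be the closed convex set of $P\in C([0,\tau];L^2(\DD))$ such that $\|P(t)\|_{H^s}\le L$ and $P_3=0$ on $\Gamma^-$. For $P\in\mathcal K$, solve on $\DD$ the symmetric hyperbolic system
\[
D_tu=\sum_kF_k\cdot\na F_k-P,\qquad D_tF_k=F_k\cdot\na u,\qquad D_t\phi=0 .
\]
By the classical theory \cite{Ka}, the solution exists if $\tau$ is small in terms of $K$ and $L$. Moreover:
\begin{itemize}
\item the $H^s$ norm of $(u,F)$ increases by at most $K/2$, and $\|\phi-x_3\|_{H^s}\le C(K)$;
\item the solution is H\"older continuous in time with values in $H^{s'}\subset C^1$, uniformly in $P$;
\item it depends on $P$ in a Lipschitz way in $C_tL^2$, hence continuously in $C_tH^{s'}$.
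\end{itemize}
On $\Gamma^-$, the components $(u_3,F_{3k})$ solve a linear homogeneous symmetric system with zero data, so they vanish.

For small $\tau$ we have $\pa_3\phi\ge1/4$. So $\{\phi=0\}$ is a graph $\Gamma_f$, with $\pa_tf=u\cdot N$. Since $D_t(F_k\cdot\na\phi)=0$, the $F_k$ remain tangent to it. For small $\tau$ we also keep $1+f\ge c/2$, and the non-collinearity with constant $\Lambda/2$. Lemma \ref{lem:comp}, applied to the map $(x',\phi)$, bounds $\ul{F_k}$ in $H^{s-1/2}$. From $X_kf=\ul{F_{3k}}$ we get
\[
\na'f=\Big(\sum_kX_k\otimes X_k\Big)^{-1}\sum_k\ul{F_{3k}}\,X_k,\qquad\text{so}\qquad |f|_{s+1/2}\le C(K,\Lambda).
\]
By interpolation, $|f(t)-f_0|_s\le K/2$ for small $\tau$.

Solve \eqref{press} in $\Omega_f$. Lemma \ref{lem:ell} with $\rho=s+1/2$ gives $\|p\|_{s+1}\le C(K,c,\Lambda)$, independently of $L$. Choosing first $L$ and then $\tau$, we obtain a map $P\mapsto\cE_f\na p$ from $\mathcal K$ to itself. The triples $(f,\wt u,\wt F)$ depend continuously on $P$ in $C_t\HH^{s'}$. By the Arzel\`a--Ascoli theorem, they form a relatively compact subset of that space. At each time, $\cE_f\na p\in L^2$ is a continuous function of the triple. Schauder's theorem therefore gives a fixed point.

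At the fixed point, \eqref{press} shows that $(\dv u,\dv F_k)$ solves \eqref{int} in $\Omega_f$ with zero source and zero data. So it vanishes, by \eqref{intest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:app}]
\emph{Initial data.} Let $f^\e=J_\e f_0$, with normal $N^\e$, and let $N$ be the normal of $f_0$. Then
\[
|f^\e-f_0|_{s-1/2}\le C\e^{1/2},\qquad |f^\e|_{s+1/2}\le C\e^{-1/2},\qquad |f^\e|_{s+1}\le C\e^{-1}.
\]
Let $v$ be $u_0$ or a column of $F_0$, and put $\hat v=v\circ\Phi_{f_0}\circ\Phi_{f^\e}^{-1}$. This field is bounded in $H^s(\Omega_{f^\e})$, has trace $\ul v$, and satisfies $\|\dv\hat v\|_{s-1}\le C\e^{1/2}$. Set $v^\e=\hat v-\na\pi$, where
\[
\Delta\pi=\dv\hat v,\qquad N^\e\cdot\ul{\na\pi}=d:=N^\e\cdot\ul v-J_\e(N\cdot\ul v),\qquad \pa_3\pi|_{\Gamma^-}=0 .
\]
This Neumann problem on a smooth domain is solvable, because $\int N\cdot\ul v\,dx'=0$. The field $v^\e$ is divergence free and tangent to $\Gamma^-$. It is tangent to $\Gamma_{f^\e}$ when $v$ is a column.

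We have two expressions for $d$:
\[
d=(N^\e-N)\cdot\ul v+(1-J_\e)(N\cdot\ul v)=(1-J_\e)\ul{v_3}+[J_\e,\ul{v'}\cdot\na']f_0 .
\]
The first gives $|d|_{s-3/2}\le C\e^{1/2}$. The second, with (P3), gives $|d|_{s-1/2}\le C$. The variational estimate and Lemma \ref{lem:ell}(2) with $r=s-1$ yield $\|\na\pi\|_{s-1}\le C\e^{1/2}$. Consequently
\[
|N^\e\cdot\pa_i\ul{\na\pi}|_{s-3/2}\le|d|_{s-1/2}+C|f^\e|_{s+1/2}\|\na\pi\|_{s-1}\le C,
\]
and Lemma \ref{lem:ell}(2) with $r=s$ gives $\|\na\pi\|_s\le C$.

The two new columns are
\[
F^\e_{3+i}=\e^2\Big(\frac{e_i}{1+f^\e}+\frac{(1+x_3)\pa_if^\e}{(1+f^\e)^2}\,e_3\Big),\qquad i=1,2 .
\]
They are divergence free, tangent to both boundaries, and $O(\e)$ in $H^s$. Thus the new data are bounded in $H^s$ by some $K_1=K_1(K_0,c_0)$, and they converge to $\wt Z_0$ in $\HH^{s'}$. For small $\e$ they satisfy the hypotheses of Proposition \ref{prop:apriori}. Take $K$ and $T$ from that proposition.

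\emph{Continuation.} By \eqref{traces},
\[
D_t\det(X_4,X_5)=\dv V\,\det(X_4,X_5).
\]
So as long as $t\le T$ and $\|Z^\e\|_s\le K$, the columns are non-collinear with a constant $\Lambda(\e,K)>0$. Lemma \ref{lem:nc} then extends the solution by a fixed time $\tau(\e,K,c_0)$, with the bound $2K$. Proposition \ref{prop:apriori} improves this bound to $K$ and preserves the two lower bounds. We reach $T$ in finitely many steps.
\end{proof}

\section{Well-posedness of the original system}

\subsection{Passing to the limit}
By Proposition \ref{prop:app} and Lemma \ref{lem:time}, a subsequence of $\wt Z^\e$ converges in $C([0,T];\HH^{s'})$. The limit is bounded in $\HH^s$. The flattened fields and pressures converge uniformly together with their first spatial derivatives. So the limit is an $H^s$ solution with five columns. Its last two columns vanish initially and satisfy $D_tF_k=(\na u)F_k$, so they vanish identically. This proves existence and assertion 1 of Theorem \ref{thm1}.

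\subsection{Uniqueness}
Let $Z^B$ be the solution just constructed, and let $Z^A$ be any $H^s$ solution with the same data. Constants now depend on the bounds of both. Put
\[
h=f^A-f^B,\qquad \psi=\cH_{f^A}h,\qquad \Psi(x)=x-\psi(x)e_3 .
\]
It suffices to argue on a short interval after a time at which the solutions agree. We call this time $0$. On that interval $|\na\psi|\le1/2$, so $\Psi$ maps $\Omega_{f^A}$ diffeomorphically onto $\Omega_{f^B}$.

For any quantity $v$, write $\wh v=v^B\circ\Psi$ and $v^D=v^A-\wh v$. Define
\[
\cD=|h|_1+\|(u^D,F^D)\|_{H^1(\Omega_{f^A})} .
\]
Note that $\wh{\na v}=\na\wh v+\wh{\pa_3v}\,\na\psi$ and $\|\na\psi\|_{L^3}\le C\|\psi\|_{3/2}\le C\cD$.

\emph{The pressure.} The function $p^D$ is a form of Alinhac's good unknown \cite{Al}. It vanishes on $\Gamma_{f^A}$, and $\pa_3p^D=0$ on $\Gamma^-$. Since $\psi$ is harmonic,
\[
\Delta p^D=\Delta p^A-\wh{\Delta p}+2\na\psi\cdot\wh{\na\pa_3p}-|\na\psi|^2\wh{\pa_3^2p}.
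\]
By \eqref{press} and $\na^2p^B\in H^1\subset L^6$, this is $O(\cD)$ in $L^2$. Hence
\begin{equation}\label{pD}
\|p^D\|_2\le C\cD,\qquad N^A\cdot\big(\ul{\na p^A}-\ul{\na p^B}\big)=N^A\cdot\ul{\na p^D}+a^B\cN^Ah .
\end{equation}

\emph{The interface.} The boundary conditions give
\[
D_t^Bh=N^A\cdot\ul{u^D},\qquad X_k^Bh=N^A\cdot\ul{F_k^D}.
\]
Differentiate once more, and use \eqref{traces} and \eqref{pD}. With $V^D=V^A-V^B$ and $X_k^D=X_k^A-X_k^B$, we find $\cL^Bh=R$, where
\begin{align*}
R={}&(T_{a^B\lambda^A}-a^B\cN^A)h-N^A\cdot\ul{\na p^D}+N^A\cdot\Big(\sum_kX_k^D\ul{F_k^A}-V^D\cdot\na'\ul{u^A}\Big)\\
&+D_t^AN^A\cdot\ul{u^D}-\sum_kX_k^AN^A\cdot\ul{F_k^D}\\
&+T_{a^B(\lambda^B-\lambda^A)}h-(V^D\cdot\na'N^A)\cdot\ul{u^D}+\sum_k(X_k^DN^A)\cdot\ul{F_k^D}.
\end{align*}
The first two lines are $O(\cD)$ in $H^{1/2}$, by Lemma \ref{lem:DN}, \eqref{pD}, \eqref{kin} and (P1). The third line is quadratic in the differences. Since $\na'N^A\in H^{1/2}$, its $H^{1/2}$ norm is at most
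\[
C|h|_{2+\delta}|h|_{3/2}+C|(\ul{u^D},\ul{F^D})|_{5/4}^2
\le C|h|_1|h|_{5/2+\delta}+C|(\ul{u^D},\ul{F^D})|_{1/2}\,|(\ul{u^D},\ul{F^D})|_{2}\le C\cD .
\]
So \eqref{lin2} for $Z^B$, with $\sigma=1/2$, gives
\begin{equation}\label{hD}
|h|_1^2+|N^A\cdot\ul{u^D}|_{1/2}^2+\sum_k|N^A\cdot\ul{F_k^D}|_{1/2}^2\le C\int_0^t\cD^2 .
\end{equation}

\emph{The interior.} The function $D_t^A\psi$ exists in $H^2$, as in Lemma \ref{lem:time}. It equals $N^B\cdot\ul{u^D}$ on $\Gamma_{f^A}$, vanishes on $\Gamma^-$, and satisfies
\[
\Delta D_t^A\psi=\dv\big((\na u^A+(\na u^A)^\top)\na\psi\big).
\]
Hence $\|D_t^A\psi\|_1\le C\cD$. In the same way, $\|F_k^A\cdot\na\psi\|_1\le C\cD$. The chain rule gives
\[
D_t^A\wh v-\wh{D_tv}=\big(u^D-(D_t^A\psi)e_3\big)\cdot\wh{\na v},\qquad
F_k^A\cdot\na\wh v-\wh{F_k\cdot\na v}=\big(F_k^D-(F_k^A\cdot\na\psi)e_3\big)\cdot\wh{\na v}.
\]
Both right sides are $O(\cD\|\na v^B\|_{L^3})$ in $L^2$. We use this for $v=u,F,\omega$, noting that $\na\omega^B\in H^{1/2}\subset L^3$. Together with \eqref{pD}, it shows that $(u^D,F^D)$ and $\omega^D$ solve \eqref{int} with sources $O(\cD)$ in $L^2$. By \eqref{intest},
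\begin{equation}\label{wD}
\|(u^D,F^D)\|_0^2+\|\omega^D\|_0^2\le C\int_0^t\cD^2 .
\end{equation}

The divergences and curls of $u^D,F_k^D$ are bounded in $L^2$ by $\|\omega^D\|_0+C|h|_1$. Lemma \ref{lem:ell}(2) with $r=1$, combined with \eqref{hD} and \eqref{wD}, gives $\cD(t)^2\le C\int_0^t\cD^2$. Hence $\cD=0$.

\subsection{Continuity}
Let $Z_0^n\to Z_0$ be states satisfying \eqref{data}. By compactness and uniqueness, $\wt Z^n\to\wt Z$ in $C([0,T];\HH^{s'})$. Put
\[
\Theta(t)=\limsup_{n\to\infty}\ \sup_{t'\le t}\|\wt Z^n(t')-\wt Z(t')\|_{\HH^s}.
\]
Let $U$ and $G$ be given by Lemma \ref{lem:sys} for $h=\pa_if$, $i=1,2$, and $\sigma=s-3/2$. Define $U^n$ and $G^n$ likewise.

\emph{The sources.} By \eqref{kin}, $U\in L^2$ is a locally Lipschitz function of $\wt Z\in\HH^s$. The same holds for all terms of $G$ except possibly $\jD^\sigma(T_{a\lambda}-a\cN)\pa_if$. Indeed, $q_i$ is covered by Lemma \ref{lem:ell}(1). The remaining terms are products, or errors which are linear in $V$, $X_k$ or the $\beta_n$.

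For the exceptional term, the operators $T_{a^n\lambda^n}-a^n\cN^n:H^{s-1}\to H^{s-3/2}$ are uniformly bounded. They converge strongly, because on a smooth function their values are bounded in $H^{s-1}$ and converge in $L^2$. Consequently
\[
\limsup_n\big(|U^n(t)-U(t)|_0+|G^n(t)-G(t)|_0\big)\le C\Theta(t).
\]

\emph{The interface.} Fix $\nu$. By \eqref{moll}, $U^n-J_\nu U$ solves the system \eqref{sys} of $Z^n$ with source $G^n-G^\nu+o(1)$. Here $o(1)\to0$ in $L^\infty_tL^2$ as $n\to\infty$, since $J_\nu U$ is smooth in $x'$.

By (P3) at the level $s'$, the functions $w^n$ and $W_k^n-X_k^nw^n=[\jD^\sigma,X_k^n]\pa_if^n$ converge in $C_tL^2$. Also $[J_\nu,X_k]w\to0$ in $C_tL^2$. Thus $\limsup_n\sup_t\mathfrak e(U^n-J_\nu U)\to0$ as $\nu\to0$. Now \eqref{lin1} and Fatou's lemma give
\[
\limsup_n\ \sup_{t'\le t}|U^n-J_\nu U|_0^2\le o_\nu(1)+C\int_0^t\Theta^2,
\]
where $o_\nu(1)\to0$ as $\nu\to0$. For the constant sequence $Z^n=Z$, this says that $J_\nu U\to U$ uniformly in time. Hence $U\in C_tL^2$, and in general
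\begin{equation}\label{Ucont}
\limsup_n\ \sup_{t'\le t}|U^n-U|_0^2\le C\int_0^t\Theta^2 .
\end{equation}

\emph{The vorticity.} By Lemma \ref{lem:comp}, the initial values $\bar\omega^n(0)$ converge in $H^{s-1}(\DD)$, and
\[
\limsup_n\|\cE_{f^n}Q^n-\cE_fQ\|_{H^{s-1}}\le C\Theta(t).
\]
Compare $\bar\omega^n$ with a mollification of $\bar\omega$ as above, using the $H^{s-1}(\DD)$ energy estimate and (P3). This gives \eqref{Ucont} for $\|\bar\omega^n-\bar\omega\|_{H^{s-1}}$. Since $\bar\omega\in C_tH^{s-1}$, Lemma \ref{lem:comp} transfers the bound to $\wt\omega^n-\wt\omega$ and shows that $\wt\omega\in C_tH^{s-1}(S)$.

\emph{Conclusion.} For two states in our bounded family, apply Lemma \ref{lem:ell}(2) to $(\wt u^1-\wt u^2)\circ\Phi_{f^1}^{-1}$, and likewise to the columns. The differences of the coefficients involve only $|f^1-f^2|_{s-1/2}$. Hence
\[
\|\wt Z^1-\wt Z^2\|_{\HH^s}\le C\big(|U^1-U^2|_0+\|\wt\omega^1-\wt\omega^2\|_{H^{s-1}(S)}+\|\wt Z^1-\wt Z^2\|_{\HH^{s'}}\big).
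\]
Applied to $Z(t)$ and $Z(t')$, this proves assertion 2. Applied to $Z^n(t)$ and $Z(t)$, it gives $\Theta(t)^2\le C\int_0^t\Theta^2$. So $\Theta=0$, which is assertion 3. Theorem \ref{thm1} is proved. \qed

\section{Non-existence when the stability condition is violated}

Let $a\lambda+b<0$ at $(x_0,\xi_0)\in\Sigma$, and put $b_0=b(x_0,\xi_0)$. The objects $\Sigma$, $b$, $\lambda$ do not involve the velocity, and $a$ depends continuously on it. So the inequality persists for all $v$ in a neighborhood $\mathcal O$ of $u_0$ in $\cV$. We show that the data of any solution must satisfy a sequence of linear constraints, and that generic $v$ violate them.

\subsection{The model operator}
On $\R^2$ define
\[
Y_k=X_k(x_0)\cdot\na_y+\ii\,y\cdot\na'(X_k\cdot\xi_0)(x_0),\qquad H=-\sum_{k=1}^3Y_k^2 .
\]

\begin{lemma}\label{lem:model}
For $0<\nu\le1$ there is a Schwartz function $\phi$ with $\|\phi\|_{L^2}=1$ and $\|(H-b_0)\phi\|_{L^2}\le C\nu$. Each of its Schwartz seminorms is $O(\nu^{-M})$ for some $M$, and $\|Y_k\phi\|_{L^2}\le C$.
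\end{lemma}

\begin{proof}
Use orthonormal coordinates with $y_2=y\cdot\xi_0$. Then
\[
Y_k=c_k\pa_{y_1}+\ii(\alpha_ky_1+\alpha_k'y_2),\qquad [X_j,X_k](x_0)\cdot\xi_0=c_j\alpha_k-c_k\alpha_j .
\]
Rotating the three fields changes neither $H$ nor $b_0$. So we may assume $c_1\ge0$ and $c_2=c_3=0$. Then $b_0=c_1\alpha$, with $\alpha=(\alpha_2^2+\alpha_3^2)^{1/2}$.

If $c_1=0$, normalize $e^{-|y|^2/\nu^2}$. If $c_1>0$, normalize
\[
\exp\Big(-\frac{(\alpha+\nu+\ii\alpha_1)y_1^2}{2c_1}-\frac{y_2^2}{\nu^2}\Big).
\]
In the latter case $(c_1\pa_{y_1}+\ii\alpha_1y_1)\phi=-(\alpha+\nu)y_1\phi$. The terms of $H\phi$ containing a factor $y_2$ are $O(\nu)$ in $L^2$. The remaining terms add up to
\[
c_1(\alpha+\nu)\phi-\nu(2\alpha+\nu)y_1^2\phi,
\]
and $\|y_1^2\phi\|_{L^2}\le C/(\alpha+\nu)$. Finally, $\sum\|Y_k\phi\|_{L^2}^2=(H\phi,\phi)_{L^2}\le C$.
\end{proof}

\subsection{A constraint on the initial data}
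Suppose that $v\in\mathcal O$ and that $(f_0,v,F_0)$ has an $H^s$ solution on $[0,T]$. Put
\[
\beta_*=\beta(0,x_0,\xi_0),\qquad \gamma=(-\beta_*-b_0)^{1/2}>0 .
\]
Choose $i$ with $\xi_{0,i}\ne0$. By Lemmas \ref{lem:evo} and \ref{lem:sys}, the vector $U$ formed with $h=\pa_if$ and $\sigma=s-3/2$ solves \eqref{sys}, with $U,G\in L^\infty_tL^2$. In particular $U$ is weakly continuous.

Starting from $(x_0,\xi_0)$, solve
\[
\dot x=V(t,x),\qquad \dot\xi=-\na'V(t,x)^\top\xi .
\]
Since $D_tX_k=(\na'V)X_k$, we have $X_k(t,x(t))\cdot\xi(t)=0$ for all $t$. For a Schwartz function $g$ and a large integer $\mu$, let $\Pi g=\Pi_\mu(t)g$ be the periodization of
\[
\mu^{1/2}e^{\ii\mu\xi(t)\cdot(x'-x(t))}\,g\big(\mu^{1/2}(x'-x(t))\big).
\]
Note that $\Pi_\mu(0)$ does not depend on $v$.

For $0\le t\le\mu^{-1/4}$, the following hold in $L^2(\T^2)$. The constants are bounded in terms of the solution and a fixed Schwartz seminorm of $g$.
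\begin{equation}\label{packet}
\begin{aligned}
D_t\Pi g&=O(\mu^{1/2-\delta/4}),& X_k\Pi g&=\mu^{1/2}\Pi Y_kg+O(\mu^{1/2-\delta/4}),\\
\jD^{1/2}\Pi g&=\mu^{1/2}\Pi g+O(\mu^{1/2-\delta/4}),&\qquad \cA\Pi g&=\beta_*\Pi g+O(\mu^{-\delta/4}).
\end{aligned}
\end{equation}
To see this, put $y=x'-x(t)$, which is of size $\mu^{-1/2}$ on the packet. By Lemma \ref{lem:time},
\begin{align*}
\dot\xi\cdot y+\xi\cdot\big(V(t,x')-V(t,x(t))\big)&=O(|y|^{1+\delta}),\\
X_k(t,x')\cdot\xi(t)&=y\cdot\na'(X_k\cdot\xi_0)(0,x_0)+O\big(|y|(|y|^\delta+t^\delta)\big).
\end{align*}
Multiplying by $\ii\mu$ gives the contribution of the phase to the first line of \eqref{packet}. The derivatives falling on $g$ contribute $O(1)$ and $\mu^{1/2}\Pi(X_k(x_0)\cdot\na g)+O(\mu^{1/4})$, respectively. For the second line, the Fourier transform of the packet is concentrated at $\mu\xi(t)+O(\mu^{1/2})$, where $\xi(t)=\xi_0+O(\mu^{-1/4})$. Moreover the $\beta_n$ are $C^\delta$ in $(t,x')$.

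Take $\phi$ from Lemma \ref{lem:model} with $\nu=\mu^{-\epsilon_0}$. Choose $\epsilon_0=\epsilon_0(s)>0$ so small that the finitely many seminorms of $\phi$ and $Y_k\phi$ used in this section are $O(\mu^{\delta/4}\nu)$. Then $|\Pi\phi|_0\to1$, and the $\Pi Y_k\phi$ are bounded in $L^2$. Define the bounded functions
\[
I_0=\langle W_0,\Pi\phi\rangle,\qquad I_1=\sum_{k=1}^3\langle W_k,\Pi Y_k\phi\rangle+\beta_*\langle z,\Pi\phi\rangle .
\]
Test \eqref{sys} against these packets, and move all operators onto the packets. By \eqref{packet} and Lemma \ref{lem:model},
\begin{align*}
\dot I_0&=-\mu^{1/2}I_1+O(\mu^{1/2}\nu),\\
\dot I_1&=\mu^{1/2}\langle W_0,\Pi(H+\beta_*)\phi\rangle+O(\mu^{1/2}\nu)=-\gamma^2\mu^{1/2}I_0+O(\mu^{1/2}\nu).
\end{align*}
So $I=\gamma I_0-I_1$ satisfies
\[
\dot I=\gamma\mu^{1/2}I+O(\mu^{1/2}\nu).
\]
Since $I$ is bounded, integrating backward from $t=\mu^{-1/4}$ gives $|I(0)|\le C\nu$.

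Set
\begin{align*}
L_\mu(v)&=\big\langle\jD^\sigma(N\cdot\pa_i\ul v),\,\Pi_\mu(0)\phi\big\rangle,\\
\epsilon_\mu&=\nu+|\langle z(0),\Pi_\mu(0)\phi\rangle|+\sum_k|\langle W_k(0),\Pi_\mu(0)Y_k\phi\rangle| .
\end{align*}
By \eqref{kin}, $I_0(0)=L_\mu(v)$. The numbers $\epsilon_\mu$ depend on $(f_0,F_0)$ but not on $v$. They tend to $0$, because the packets tend weakly to $0$ in $L^2$. We have shown that
\begin{equation}\label{constraint}
\sup_\mu\ \epsilon_\mu^{-1}|L_\mu(v)|<\infty\qquad\text{whenever }v\in\mathcal O\text{ admits an }H^s\text{ solution}.
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
Each $L_\mu$ is a bounded linear functional on $\cV$. We claim that $\liminf_\mu\|L_\mu\|>0$. Put
\[
\zeta=\mu^{-s-1/2}\,\big(\Pi_\mu(0)\phi\big)(x')\ \eta\big(\mu(x_3-J_{1/\mu}f_0(x'))\big),\qquad v_\mu=\pa_i\zeta\,e_3-\pa_3\zeta\,e_i .
\]
The field $v_\mu$ is divergence free and vanishes near $\Gamma^-$. Each derivative of $\zeta$ costs a factor $O(\mu)$, and its support has thickness $O(\mu^{-1})$. Thus $\|\zeta\|_{H^k(\DD)}\le C\mu^{k-s-1}$ for integers $0\le k\le s+2$. By interpolation, $\|v_\mu\|_s\le C$.

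Since $|f_0-J_{1/\mu}f_0|_{L^\infty}=o(\mu^{-1})$, the cutoff equals $1$ near $\Gamma_{f_0}$. Therefore
\[
L_\mu(v_\mu)=\mu^{-s-1/2}\big\langle\jD^{s-3/2}\pa_i^2\Pi_\mu(0)\phi,\ \Pi_\mu(0)\phi\big\rangle\longrightarrow-\xi_{0,i}^2\ne0 .
\]
Taking the real or the imaginary part of $v_\mu$ proves the claim.

The functionals $\epsilon_\mu^{-1}L_\mu$ are therefore unbounded in norm. By the Banach--Steinhaus theorem, the set of $v$ on which they stay bounded is meagre in $\cV$. Together with \eqref{constraint}, this proves Theorem \ref{thm2}. \qed

\appendix
\section{Elliptic estimates and the Dirichlet--Neumann operator}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
For $0\le r\le1$, change variables and interpolate. For larger $r$, use induction and the formulas
\[
\na(v\circ\Phi)=(\na v\circ\Phi)\na\Phi,\qquad \na(v\circ\Phi^{-1})=\big(\na v\,(\na\Phi)^{-1}\big)\circ\Phi^{-1}.
\]
Here $\na\Phi$ and its inverse are multipliers on $H^{r-1}$, by (P1). The bound on $\Phi^{-1}$ follows from $\Phi^{-1}-\mathrm{id}=-(\Phi-\mathrm{id})\circ\Phi^{-1}$. For $v\in C_c^\infty$, the compositions are bounded in $H^\rho$ and converge in $L^2$. Density gives the last assertion.
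\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ell}]
In dimension $d$, let $\rho_1>d/2$ and $0\le r_1\le\rho_1$. By (P1) and (P2), for small $\epsilon>0$,
\begin{equation}\label{small}
\|gv\|_{H^{r_1}}\le C\|g\|_{L^\infty}\|v\|_{H^{r_1}}+C\|g\|_{H^{\rho_1}}\|v\|_{H^{r_1-\epsilon}} .
\end{equation}
After flattening, the Laplace equation becomes
\[
\dv(A\na\wt v)=\wt g\,\det\na\Phi_f,
\]
with $A$ uniformly elliptic. The entries of $A$, and the coefficients of the flattened divergence and curl, belong to $H^{\rho-1/2}(S)$, where $\rho-1/2>3/2$. Also $N\in H^{\rho-1}(\T^2)$, where $\rho-1>1$. All these coefficients are H\"older continuous.

Localize to small balls and freeze the coefficients at the centers. After a linear change of variables, the frozen problems are the Dirichlet or Neumann problem for $\Delta$, or the div--curl system with prescribed normal component, in the whole space or a half-space. For these problems the asserted estimates are classical, modulo lower order terms. When $N$ is constant, the two forms of $B(v)$ are equivalent modulo such terms.

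The errors from freezing are estimated by \eqref{small}. In the interior we take $r_1=r-1\le\rho-1/2$. On the boundary we take $r_1=r-1/2$ or $r_1=r-3/2$, which is at most $\rho-1$ in the respective ranges of $r$. The first term in \eqref{small} is absorbed, since the balls are small. The second term and the commutators with the cutoffs are of lower order. By interpolation they reduce to $\|v\|_0$ in part 2, and to $\|v\|_1$ in part 1, where the variational estimate controls this norm.

These are a priori estimates. The regularity in part 1 follows by approximating $f$ with smooth functions. The bound on $\cH$ for $1\le r\le2$ follows by interpolation. Finally, the difference of two flattened solutions solves the first problem with the additional source $\dv((A^2-A^1)\na\wt v^2)$. This gives the Lipschitz dependence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:DN}]
Let $\cN_*$ be the Dirichlet--Neumann operator with the Neumann condition on $\Gamma^-$. Alazard, Burq and Zuily proved that for $f\in H^s$, $s>5/2$, and $0\le\sigma\le s-3/2$,
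\[
|(\cN_*-T_\lambda)g|_\sigma\le C(|f|_s,c)\,|g|_{\sigma+1/2}.
\]
See \cite[Proposition 3.13]{ABZ} on $\R^2$, and \cite[Section 3]{ABZ2} for uniformly local spaces, which include the periodic case.

The difference of the two harmonic extensions vanishes on $\Gamma_f$. Its Neumann value on $\Gamma^-$ is $\pm\pa_3\cH g$. By odd reflection and interior regularity, every Sobolev norm of this value is bounded by $C|g|_{1/2}$. So $|(\cN-\cN_*)g|_{s-1}\le C|g|_{1/2}$, by Lemma \ref{lem:ell}.

Now write
\[
a\cN-T_{a\lambda}=(a-T_a)\cN+T_a(\cN-T_\lambda)+(T_aT_\lambda-T_{a\lambda}).
\]
The first term is controlled by (P1), since $s>5/2$, and the second by the estimates above. The third is controlled by (P2), since $H^{s-1}\subset C^{1/2}$.

Finally, (P1) shows that $\beta_n-T_{\beta_n}$ maps $L^2$ to $H^{1/2}$, and (P2) shows the same for $[\overline{\mathsf e_n}(D),T_{\overline{\beta_n}}]$. Since $\beta$ is real, both $\cA_0$ and $\cA_0^*$ differ from $T_\beta$ by such operators.
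\end{proof}

\end{document}
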